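\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[in]{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PL}{\textsl{PreLie}}
\newcommand{\FM}{\textsl{FMan}}
\newcommand{\CPL}{\textsl{ComPreLie}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\tr}{\triangleright}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HM}{HM}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{$F$-manifold algebras inside semi-classical limits of pre-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every commutative ring, the associated graded object of a free pre-Lie algebra for the Lie filtration is a free $F$-manifold algebra. Over a perfect field, every $F$-manifold algebra without nilpotents embeds into the semi-classical limit of a pre-Lie algebra. In characteristic zero, we show that the condition on nilpotents cannot be dropped, and that the embedding cannot be replaced by an isomorphism, even for a polynomial ring in two variables.
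\end{abstract}

\maketitle

\section*{Introduction}

An $F$-manifold, as defined by Hertling and Manin \cite{HM}, is a manifold with a commutative associative product $\circ$ on its tangent bundle whose Lie derivatives $P_x$ along vector fields $x$ obey the rule
\[
P_{x\circ y}=x\circ P_y+y\circ P_x .
\]
Keeping only the product and the bracket of vector fields, one arrives at $F$-manifold algebras and their operad~$\FM$. Dotsenko \cite{Dot} proved that, in characteristic zero, $\FM$ is the associated graded object of the operad $\PL$ of pre-Lie algebras filtered by powers of the commutator ideal. He conjectured that $\FM$ embeds into the operad $\CPL$ of pre-Lie commutative algebras, and Laubie \cite{Lau} proved this, also in characteristic zero. Liu, Sheng and Bai \cite{LSB} showed that semi-classical limits of pre-Lie deformations of commutative algebras are $F$-manifold algebras, and set up an obstruction theory for such deformations. The theorems of Dotsenko and Laubie concern identities, or equivalently free algebras. They do not say which other $F$-manifold algebras come from pre-Lie algebras, a question whose counterpart for Poisson manifolds is answered by Kontsevich's quantisation theorem~\cite{Kon}.

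We extend these two theorems in two directions. First, both hold over an arbitrary commutative ring, and free $F$-manifold algebras are polynomial algebras on explicit generators (Theorem~\ref{th:free}). Second, freeness can be replaced by the absence of nilpotents: over a perfect field, every reduced $F$-manifold algebra embeds into a pre-Lie commutative algebra, and hence into a semi-classical limit (Theorem~\ref{th:embed}). For classes of $F$-manifold algebras in characteristic zero, the resulting picture is
\[
\{\text{free}\}\subset\{\text{reduced}\}\subset\{\text{subalgebras of semi-classical limits}\}\subsetneq\{\text{all}\}.
\]
One would like to go further and embed every $F$-manifold algebra into a limit, or to prove, following Kontsevich, that the smooth ones are themselves limits. We disprove both statements (Theorem~\ref{th:sharp}).

The proof of Theorem~\ref{th:free} keeps the plan of \cite{Dot}, which is to bound $\FM$ from below by $\PL$ and from above by eliminating brackets of two products. The rewriting systems and minimal models used there give way to an argument modelled on Lazard elimination \cite{Reu}. For Theorem~\ref{th:embed}, we start from the observation of Hertling, Manin and Teleman \cite{HMT} that the Hertling--Manin condition expresses coisotropy, and solve the corresponding Hamilton--Jacobi equation by the classical method of formal integrability \cite{Spe}. Our counterexamples are in the spirit of Willwacher's non-quantisable modules \cite{Wil}; one of them uses an $r$-matrix bracket \cite{STS}.

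\subsection*{Conventions}
Unless stated otherwise, $\kk$ is any commutative ring. Lie brackets are alternating. Algebras need not have a unit, and $A_+=\kk\oplus A$ is $A$ with a unit adjoined. A pre-Lie product $x\tr y=L_x(y)$ satisfies $[L_x,L_y]=L_{x\tr y-y\tr x}$; the product in \cite{Dot} is the opposite one, which changes nothing. The free algebra on a set $X$ over an operad such as $\FM$ is written $\FM(X)$.

We use three standard facts about formal smoothness. Polynomial algebras are formally smooth. The module of differentials of a formally smooth algebra is projective \cite[Th.~25.2]{Mat}. Every field extension of a perfect field is formally smooth \cite[Th.~26.9]{Mat}.

\section*{The Lie filtration and semi-classical limits}

We first fix the objects that our theorems compare.

\begin{definition}
An \emph{$F$-manifold algebra} is a $\kk$-module with a commutative associative product $\circ$ and a Lie bracket for which the expression
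\begin{multline*}
\HM(x,y,z,w)=[x\circ y,z\circ w]-[x\circ y,z]\circ w-[x\circ y,w]\circ z-x\circ[y,z\circ w]-y\circ[x,z\circ w]\\
+x\circ z\circ[y,w]+x\circ w\circ[y,z]+y\circ z\circ[x,w]+y\circ w\circ[x,z]
\end{multline*}
vanishes identically. It is \emph{reduced} if it has no nonzero nilpotent elements for the product $\circ$.
\end{definition}

\begin{definition}
Let $R$ be a pre-Lie algebra over $\kk[\hbar]$ such that $\hbar$ acts injectively on $R$ and $R/\hbar R$ is commutative. Put $[x,y]_\hbar=(x\tr y-y\tr x)/\hbar$. The \emph{semi-classical limit} of $R$ is $R/\hbar R$ with the product induced by $\tr$ and the bracket induced by $[-,-]_\hbar$.
\end{definition}

Such a limit is an $F$-manifold algebra (Lemma~\ref{lm:limit} below). Two constructions of limits matter here.

The \emph{Lie filtration} of a pre-Lie $\kk$-algebra $R$ has as its term $F^jR$ the span of all expressions, built from products and commutators, that contain at least $j$ commutators. Thus $F^jR=R$ for $j\le0$. The associated graded object $\gr_FR$ is the semi-classical limit of the Rees algebra $\bigoplus_{j\in\mathbb Z}\hbar^{-j}F^jR$.

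A \emph{pre-Lie commutative algebra} $E$ has a commutative associative product $\circ$ and a pre-Lie product $\tr$ for which every $L_x$ is a derivation of $\circ$. Write $[x,y]=x\tr y-y\tr x$ and $m_x=x\circ-$. Then
\[
[m_x+\hbar L_x,\,m_y+\hbar L_y]=\hbar\,(m_{[x,y]}+\hbar L_{[x,y]}).
\]
Hence $x\circ y+\hbar\,x\tr y$ is a pre-Lie product on $E[\hbar]$, and its semi-classical limit is $(E,\circ,[-,-])$.

We can now state our results.

\begin{theorem}\label{th:free}
Let $\kk$ be a commutative ring and $X$ a set.
\begin{enumerate}
\item[(a)] The canonical map $\FM(X)\to\gr_F\PL(X)$ is an isomorphism. The algebra $\FM(X)_+$ is a polynomial algebra on the set $Y$ of Definition~\ref{df:monomials}.
\item[(b)] The canonical map $\FM(X)\to\CPL(X)$ is a split injection of $\kk$-modules.
\end{enumerate}
In particular, there is an isomorphism of operads $\gr_F\PL\cong\FM$ over $\kk$, the $\kk$-module $\FM(n)$ is free of rank $n^{n-1}$, and the map of operads $\FM\to\CPL$ is injective.
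\end{theorem}

\begin{theorem}\label{th:embed}
Let $A$ be an $F$-manifold algebra. Assume that either
\begin{enumerate}
\item[(i)] $\kk$ is a perfect field and $A$ is reduced, or
\item[(ii)] $A$ is a free $\kk$-module and the commutative algebra $A_+$ is formally smooth over $\kk$.
\end{enumerate}
Then there is a homomorphism of $F$-manifold algebras from $A$ to a pre-Lie commutative algebra which is a split injection of $\kk$-modules. In particular, $A$ is a subalgebra of a semi-classical limit.
\end{theorem}

\begin{theorem}\label{th:sharp}
Let $\kk$ be a field of characteristic zero.
\begin{enumerate}
\item[(a)] There is a finite-dimensional formal $F$-manifold whose algebra of vector fields is not a subalgebra of any semi-classical limit.
\item[(b)] There is a bracket making the polynomial ring $\kk[q,p]$ an $F$-manifold algebra that is not isomorphic to any semi-classical limit.
\end{enumerate}
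\end{theorem}

In characteristic zero, the next lemma is contained in \cite{Dot} and \cite{LSB}. We give a proof that does not divide by~$2$.

\begin{lemma}\label{lm:limit}
Every semi-classical limit is an $F$-manifold algebra. Consequently, there is a surjection
\[
\FM(X)\twoheadrightarrow\gr_F\PL(X)
\]
which sends monomials with $j$ brackets to $F^j/F^{j+1}$.
\end{lemma}

\begin{proof}
Extend each $L_x$ to $R_+=\kk[\hbar]\oplus R$ by $L_x(1)=x$. Then
\begin{equation}\label{eq:L}
[L_x,L_y]=\hbar L_{[x,y]_\hbar}\quad\text{on }R_+.
\end{equation}
Modulo $\hbar$ these operators commute, so the commutative product of the limit is associative. The Jacobi identity is inherited from $R$.

The operators $T_{x,y}=L_xL_y-L_{x\tr y}$ annihilate $1$, so $[T_{x,y},T_{z,w}](1)=0$. Expand this commutator by the Leibniz rule and \eqref{eq:L}, divide by $\hbar$, and reduce modulo $\hbar$. The result is $\HM(x,y,z,w)=0$.

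Finally, $F^j/F^{j+1}$ is spanned by the classes of expressions in $X$ with exactly $j$ commutators. This gives the surjection.
\end{proof}

\section*{Monomials in free $F$-manifold algebras}

The upper bound on $\FM(X)$ uses a single consequence of the Hertling--Manin condition: a bracket of two products is a linear combination of products.

\begin{definition}\label{df:monomials}
Define three sets $D$, $Z$, $Y$ of formal monomials in $X$ by simultaneous recursion on the degree, choosing total orders on $D$ and $Z$ that refine the degree.
\begin{itemize}
\item[-] $D$ consists of the products $y_1\circ\cdots\circ y_m$, one for each multiset of $m\ge2$ elements of $Y$.
\item[-] $Z$ consists of the monomials $[d_1,[d_2,\ldots[d_m,x]\ldots]]$ with $m\ge0$, $x\in X$ and $d_1\le\dots\le d_m$ in $D$.
\item[-] $Y$ consists of the standard bracketings of the Lyndon words in the alphabet $Z$.
\end{itemize}
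\end{definition}

In degree $n$, the sets $D$ and $Z$ use only monomials of lower degree, and $Y$ uses $Z$ in degrees at most $n$. So the recursion is well founded, and each set is finite in each multidegree. We use two facts on Lyndon words \cite{Reu}: their standard bracketings form a basis of the free Lie algebra over any $\kk$, and every word is uniquely a non-increasing product of Lyndon words.

\begin{proposition}\label{pr:span}
The monomials in $Y\sqcup D$ span $\FM(X)$. In each multidegree, their number equals the number of isomorphism classes of rooted trees with vertices decorated by $X$.
\end{proposition}

\begin{proof}
Put $A=\FM(X)$. The span $\mathfrak d$ of all products in $A$ is a Lie subalgebra, by the Hertling--Manin condition. Let $M$ be the $\mathfrak d$-submodule of $A$ generated by $X$ under the adjoint action, and let $\mathfrak n$ be the Lie subalgebra generated by $M$. Then $[\mathfrak d,\mathfrak n]\subset\mathfrak n$. So $\mathfrak d+\mathfrak n$ is closed under both operations and contains $X$, whence $A=\mathfrak d+\mathfrak n$.

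Suppose that $Y\sqcup D$ spans $A$ in degrees less than $n$. Then $D$ spans $\mathfrak d$ in degrees at most $n$. Reordering the operators $\ad d$ by means of $[\ad d,\ad d']=\ad[d,d']$, we see that $Z$ spans $M$ in degrees at most $n$. Hence $Y$ spans $\mathfrak n$ in degree $n$, which completes the induction.

Let $t,d,z,y$ be the generating series of $X,D,Z,Y$ by multidegree. If $a$ is the series of a graded set, let $\mathsf E(a)$ be the series of its finite multisets, so that $\mathsf E(a+b)=\mathsf E(a)\mathsf E(b)$. The definitions give
\[
1+y+d=\mathsf E(y),\qquad z=t\,\mathsf E(d),\qquad \mathsf E(y)=\frac1{1-z}.
\]
Therefore $f=y+d$ satisfies
\[
f=\mathsf E(y)-1=z\,\mathsf E(y)=t\,\mathsf E(d)\mathsf E(y)=t\,\mathsf E(f).
\]
This equation determines $f$ degree by degree. The series of decorated rooted trees satisfies it too, since a tree is a root together with a multiset of trees.
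\end{proof}

\section*{Hamilton--Jacobi cocycles}

In this section, $A$ is an $F$-manifold algebra that is free as a $\kk$-module. We write $\g$ for its underlying Lie algebra and $U$ for the enveloping algebra of $\g$. The coproduct of $U$ is written $u\mapsto\sum u_{(1)}\otimes u_{(2)}$, and its standard filtration satisfies $U_n/U_{n-1}=S^n\g$. For a commutative $\kk$-algebra $C$, the module $\Hom(U,C)$ is a commutative algebra under convolution. The Lie algebra $\g$ acts on it by derivations: $(x\cdot f)(u)=f(ux)$.

\begin{definition}
A \emph{Hamilton--Jacobi cocycle} with values in $C$ is a homomorphism of commutative algebras $\mu\colon A\to\Hom(U,C)$, $x\mapsto\mu_x$, such that
\[
x\cdot\mu_y-y\cdot\mu_x=\mu_{[x,y]}.
\]
Its \emph{initial value} is the homomorphism $\iota\colon A\to C$ given by $\iota(x)=\mu_x(1)$.
\end{definition}

Geometrically, $\mu$ is a closed one-form on the formal group of $\g$ whose values lie in $\operatorname{Spec}A_+\subset\g^*$. We first construct such cocycles, and then show that they yield pre-Lie products.

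\begin{proposition}\label{pr:HJ}
Let $K$ be a localisation of $A_+$ that is formally smooth over $\kk$. Then the canonical map $\iota\colon A\to K$ is the initial value of a Hamilton--Jacobi cocycle.
\end{proposition}

\begin{proof}
Put $\OO_n=\Hom(U_n,K)$ and $\OO_{-1}=0$. The kernel of the surjection $\OO_n\to\OO_{n-1}$ is $J_n=\Hom(S^n\g,K)$, and $\OO_n$ acts on $J_n$ through $\OO_0=K$. In particular, the kernel of $\OO_n\to K$ is nilpotent. Each $x\in\g$ gives a derivation $\OO_{n+1}\to\OO_n$.

We construct compatible algebra homomorphisms $\mu\colon A\to\OO_n$, starting with $\iota$, such that
\[
c(x,y)=x\cdot\mu_y-y\cdot\mu_x-\mu_{[x,y]}
\]
vanishes in $\OO_{n-1}$. Their limit is the required cocycle.

Suppose that $\mu\colon A\to\OO_n$ has been constructed. It extends to $K$, because an element of $\OO_n$ is invertible once its image in $K$ is. By formal smoothness, it lifts to an algebra homomorphism $A\to\OO_{n+1}$, still denoted by $\mu$. The corresponding $c$ takes values in $J_n$. We must correct the lift so that $c=0$.

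Put $V=K\otimes\g$ and $C^{i,j}=\Hom_K(S^iV\otimes\Lambda^jV,K)$, so that $c\in C^{n,2}$. Consider the dual Koszul differential
\[
d\colon C^{i+1,j}\to C^{i,j+1},\qquad (d\delta)(s;v_0,\dots,v_j)=\sum_l(-1)^l\delta(sv_l;v_0,\dots,\widehat{v_l},\dots,v_j).
\]
This complex is exact in positive total degree $i+j$, since the Koszul complex of a projective module is split exact there. Let $N\subset V$ be the $K$-span of the elements $\iota(y)\otimes w+\iota(w)\otimes y-1\otimes(y\circ w)$. Then $V/N=\Omega_{K/\kk}$ is projective, so we may write $V=N\oplus\Omega$.

An element $\delta\in C^{n+1,1}$ is a linear map $A\to J_{n+1}$. The map $\mu+\delta$ is multiplicative exactly when $\delta$ vanishes on $S^{n+1}V\otimes N$. Replacing $\mu$ by $\mu+\delta$ replaces $c$ by $c+d\delta$. To find a suitable $\delta$, we need two properties of $c$.

First, $dc=0$. For $n=0$ there is nothing to prove. Otherwise, $c$ is the Chevalley--Eilenberg differential of $\mu$, so the cyclic sum of $x\cdot c(y,w)-c([x,y],w)$ vanishes in $\OO_{n-1}$. The terms $c([x,y],w)$ are zero there, and what remains is $dc=0$.

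Second, $c$ vanishes on $S^nV\otimes\Lambda^2N$. For $y,w\in A$, write
\[
\sum_i f_i\otimes e_i=\mu_y\otimes w+\mu_w\otimes y-1\otimes(y\circ w)\in\OO_{n+1}\otimes\g .
\]
For every $x\in\g$, we have $\sum_if_i\,(x\cdot\mu_{e_i})=x\cdot(\mu_y\mu_w-\mu_{y\circ w})=0$ in $\OO_n$. Let $\sum_jf'_j\otimes e'_j$ be attached in the same way to $y',w'$. Since $\mu$ is multiplicative,
\[
\sum_{i,j}f_if'_j\,c(e_i,e'_j)=-\sum_{i,j}f_if'_j\,\mu_{[e_i,e'_j]}=-\mu_{\HM(y,w,y',w')}=0 .
\]
As $\OO_n$ acts on $J_n$ through $K$, the left-hand side is the value of $c$ on two of the generators of $N$. This proves the claim.

By the first property, $c=d\delta_0$ for some $\delta_0\in C^{n+1,1}$. By the second, the restriction of $\delta_0$ to $S^{n+1}V\otimes N$ is a cocycle of the complex $\Hom_K(SV\otimes\Lambda N,K)$. That complex is dual to $S\Omega\otimes(SN\otimes\Lambda N)$, so it is exact in positive exterior degree. Hence some $h\in C^{n+2,0}$ satisfies $dh=\delta_0$ on $S^{n+1}V\otimes N$. Then $\delta=dh-\delta_0$ vanishes on $S^{n+1}V\otimes N$, and $c+d\delta=0$.
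\end{proof}

\begin{proposition}\label{pr:prelie}
Let $\mu$ be a Hamilton--Jacobi cocycle whose initial value $\iota\colon A\to C$ has a $\kk$-linear left inverse $\lambda$. Then $E=\Hom(U,C)$ has a pre-Lie commutative algebra structure for which $\mu\colon A\to E$ is a homomorphism of $F$-manifold algebras. This homomorphism is a split injection of $\kk$-modules.
\end{proposition}

\begin{proof}
By the cocycle equation, the rule $x\cdot v=\mu_x$ extends the action of $\g$ on $E$ to $E\oplus\kk v$. Define $\sigma\in E$ by $\sigma(1)=0$ and $\sigma(u)=(u\cdot v)(1)$ for $u$ in the augmentation ideal. Then $\sigma(ux)=\mu_x(u)$, that is, $x\cdot\sigma=\mu_x$.

Let $\mathfrak X=\Hom(U,\g)$. For any $\kk$-module $M$, an element $\xi\in\mathfrak X$ acts on $\Hom(U,M)$ by
\[
(\xi\cdot f)(u)=\sum f\bigl(u_{(1)}\xi(u_{(2)})\bigr).
\]
This action is natural in $M$. On $E$ it is a derivation, because $u\mapsto\sum u_{(1)}\xi(u_{(2)})$ is a coderivation of $U$. Cocommutativity gives
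\[
\bigl(\xi\cdot(\eta\cdot f)\bigr)(u)=\sum f\bigl(u_{(1)}\xi(u_{(2)})\eta(u_{(3)})\bigr)+\bigl((\xi\cdot\eta)\cdot f\bigr)(u).
\]
So the commutator of the actions of $\xi$ and $\eta$ is the action of the element $[\xi,\eta]\in\mathfrak X$ defined by
\[
[\xi,\eta](u)=(\xi\cdot\eta-\eta\cdot\xi)(u)+\sum[\xi(u_{(1)}),\eta(u_{(2)})].
\]

Consider $\Theta\colon\mathfrak X\to\mathfrak X$, $\Theta(\xi)=\xi\cdot(\lambda\sigma)$. For $u\in U_n$, we have
\[
\Theta(\xi)(u)=\sum\lambda\mu_{\xi(u_{(2)})}(u_{(1)})=\xi(u)+\bigl(\text{terms depending only on }\xi|_{U_{n-1}}\bigr),
\]
because $\lambda\iota=\mathrm{id}$. Hence $\Theta$ is bijective. For $f,h\in E$, put
\[
\xi_f=\Theta^{-1}(\lambda f),\qquad f\tr h=\xi_f\cdot h .
\]
The operators $f\tr-$ are derivations of $E$. Moreover,
\[
\Theta([\xi_f,\xi_h])=\xi_f\cdot(\lambda h)-\xi_h\cdot(\lambda f)=\lambda(f\tr h-h\tr f).
\]
Thus $[\xi_f,\xi_h]=\xi_{f\tr h-h\tr f}$, which gives the pre-Lie identity.

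For $x\in\g$, the element $u\mapsto\varepsilon(u)x$ of $\mathfrak X$, where $\varepsilon$ is the counit, acts as $x$. Its image under $\Theta$ is therefore $\lambda\mu_x$, so it equals $\xi_{\mu_x}$. It follows that
\[
\mu_x\tr\mu_y-\mu_y\tr\mu_x=x\cdot\mu_y-y\cdot\mu_x=\mu_{[x,y]}.
\]
Finally, $f\mapsto\lambda(f(1))$ is a left inverse of $\mu$.
\end{proof}

\section*{Two obstructions to quantisation}

In this section, $\kk$ is a field of characteristic zero.

\subsection*{Hexagons of zero divisors}
Let $\mathfrak f$ be the free Lie algebra on $x_1,\dots,x_6$, with indices read modulo~$6$, and let $S(\mathfrak f)$ carry its usual Poisson bracket. Elements $b_1,\dots,b_6$ of an $F$-manifold algebra $B$ determine a Lie homomorphism $\mathfrak f\to B$. It extends to a homomorphism of commutative algebras $S(\mathfrak f)\to B_+$, written $f\mapsto f(b)$.

Let $U_\hbar$ be the associative $\kk[\hbar]$-algebra generated by $\mathfrak f$ with the relations $ab-ba=\hbar[a,b]$. Symmetrisation identifies $U_\hbar$ with $S(\mathfrak f)[\hbar]$, endowed with Gutt's product \cite{Gut}
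\[
f*g=fg+\tfrac\hbar2\{f,g\}+O(\hbar^2).
\]
In this product, the coefficient of $\hbar^j$ introduces $j$ brackets. Put $r_i=x_ix_{i+1}$ and
\[
\Pi=\sum_{\{i,j,l\}=\{1,3,5\}}r_i*r_j*r_l-\sum_{\{i,j,l\}=\{2,4,6\}}r_i*r_j*r_l ,
\]
where each sum runs over the six orderings. The constant term of $\Pi$ vanishes because $r_1r_3r_5=r_2r_4r_6$. The coefficient of $\hbar$ vanishes by skew-symmetry. Thus $\Pi=\hbar^2w+O(\hbar^3)$, where $w\in S(\mathfrak f)$ is multilinear and each of its terms has two brackets.

\begin{lemma}\label{lm:hexagon}
If $b_1,\dots,b_6$ lie in a semi-classical limit and $b_i\circ b_{i+1}=0$ for all $i$, then $w(b)=0$.
\end{lemma}

\begin{proof}
Write the limit as $R/\hbar R$ and lift the $b_i$ to $R$. By \eqref{eq:L}, the lifts define an action of $U_\hbar$ on $R_+$, in which $f\in S(\mathfrak f)$ acts modulo $\hbar$ as multiplication by $f(b)$. Each $r_i$ therefore maps $R_+$ into $\hbar R_+$, so $\Pi(1)\in\hbar^3R_+$. Dividing by $\hbar^2$ and reducing modulo $\hbar$ gives $w(b)=0$.
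\end{proof}

To violate this implication, we first work in a Poisson algebra. Setting all double Lie brackets in $S(\mathfrak f)$ to zero gives the polynomial algebra in the $x_i$ and the central elements $\omega_{ij}=\{x_i,x_j\}=-\omega_{ji}$. Let $\PP$ be its quotient by the span of the monomials in which some index occurs more than once. This is a finite-dimensional Poisson algebra. Let $I\subset\PP$ be spanned by
\begin{itemize}
\item[-] the monomials of degree at least $3$ in the $x_i$;
\item[-] the products of a monomial in the $\omega_{ij}$ with some $r_i$ or with an iterated Poisson bracket of the $r_i$.
\end{itemize}
Elements of the second kind are quadratic in the $x_i$. Hence $I$ is an ideal for the product, and $\{I,I\}\subset I$.

\begin{lemma}\label{lm:nonzero}
The image of $w$ in $\PP$ does not belong to $I$.
\end{lemma}

\begin{proof}
When brackets are central, $*$ is the Moyal product:
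\[
f*g*h=\exp\bigl(\tfrac\hbar2(\beta_{fg}+\beta_{fh}+\beta_{gh})\bigr)(fgh).
\]
Here $\beta_{fg}=\sum_{a,b}\omega_{ab}\,\partial_a\otimes\partial_b$ differentiates the factors $f$ and $g$. For $(f,g,h)=(r_i,r_{i-2},r_{i+2})$, put
\[
N_i=\beta_{fg}\beta_{fh}(fgh)=\{x_i,r_{i-2}\}\{x_{i+1},r_{i+2}\}+\{x_{i+1},r_{i-2}\}\{x_i,r_{i+2}\}.
\]
Let $i,j,l$ be distinct and of the same parity. Since $\beta_{gf}=-\beta_{fg}$, we have $\{\{r_i,r_j\},r_l\}=N_i-N_j$. The coefficient of $\hbar^2$ in $r_i*r_j*r_l$ is $\frac14(N_i-N_j+N_l)$ plus the terms coming from the squares of the $\beta$'s, and those terms lie in $I$. Summing over the orderings, we obtain
\[
w\equiv\tfrac12(N_1+N_3+N_5-N_2-N_4-N_6)\pmod I .
\]

Define a linear form $\varphi$ on $\PP$ by
\[
\varphi(m_i)=(-1)^i,\qquad m_i=x_i\,x_{i+2}\,\omega_{i+1,i+4}\,\omega_{i+3,i+5},
\]
and by $\varphi=0$ on the monomials other than $\pm m_1,\dots,\pm m_6$. Shifting all indices by one changes the sign of $\varphi$. Only two terms of $N_3$ contribute to $\varphi(N_3)$, namely
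\[
\omega_{42}\omega_{36}x_1x_5=m_5\qquad\text{and}\qquad\omega_{41}\omega_{35}x_2x_6=-m_6 .
\]
So $\varphi(N_3)=-2$, and hence $\varphi(N_i)=2(-1)^i$ for all $i$.

We claim that $\varphi(I)=0$. The part of $I$ that involves all six indices and is quadratic in the $x_i$ is spanned by four kinds of elements, and $\varphi$ vanishes on each.
\begin{itemize}
\item[-] On $r_i\,\omega_{ab}\omega_{cd}$, because no $m_j$ contains two $x$'s with adjacent indices.
\item[-] On $\{r_i,r_{i+2}\}\,\omega_{i+4,i+5}$, because no $m_j$ contains an $\omega$ with adjacent indices.
\item[-] On $\{r_i,r_{i+3}\}\,\omega_{i+2,i+5}$, because the shift by three fixes this element and changes the sign of $\varphi$.
\item[-] On $\{\{r_i,r_j\},r_l\}=N_i-N_j$, because $i$ and $j$ have the same parity.
\end{itemize}
Thus $\varphi(I)=0$, while $\varphi(w)=-6$.
\end{proof}

The next construction turns such a pair $(\PP,I)$ into an $F$-manifold.

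\begin{proposition}\label{pr:homog}
Let $\PP$ be a finite-dimensional Poisson algebra, $I$ an ideal for its product with $\{I,I\}\subset I$, and $\mathfrak m$ a linear complement of $I$. There is a formal $F$-manifold with tangent algebra $\PP/I$ at the origin, together with a homomorphism of commutative algebras $v\mapsto\vec v$ from $\PP/I$ to its vector fields, such that
\[
\vec v(0)=v,\qquad[\vec v,\vec v\,'](0)=\{v,v'\}\bmod I\qquad(v,v'\in\mathfrak m\cong\PP/I).
\]
\end{proposition}

\begin{proof}
Let $G\supset H$ be the formal groups of the Lie algebras $\PP\supset I$. The adjoint action of $G$ preserves the commutative product of $\PP$, so $H$ acts on $\PP/I$ by algebra automorphisms. Hence the tangent bundle $G\times_H(\PP/I)$ of $G/H$ has a $G$-invariant commutative associative product.

The fundamental vector field $X_f$ of $f\in\PP$ has the value $g_*(\operatorname{Ad}_g^{-1}f\bmod I)$ at $gH$. Therefore $X_f\circ X_{f'}=X_{ff'}$. By invariance, the Lie derivative $P_{X_f}$ of the product is zero. The expression
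\[
\HM(x,y,-,-)=P_{x\circ y}-x\circ P_y-y\circ P_x
\]
thus vanishes when $x$ and $y$ are fundamental fields. It is a tensor \cite[proof of Th.~2.5]{HMT}, and the fundamental fields span the tangent bundle. So $G/H$ is an $F$-manifold.

Use the coordinates $y\mapsto\exp(y)H$, $y\in\mathfrak m$, and let $\vec v$ have the value $\exp(y)_*v$ at the point $y$. The map $v\mapsto\vec v$ is multiplicative by invariance. By the Baker--Campbell--Hausdorff formula,
\[
\vec v(y)=v+\tfrac12\{y,v\}_{\mathfrak m}+O(y^2),
\]
where the subscript denotes projection along $I$. This gives the stated bracket at the origin.
\end{proof}

\subsection*{Lie subalgebras of the Weyl algebra}
In the Poisson algebra $\kk[q,p]$, the polynomials vanishing to third order at the origin form a Lie subalgebra of finite codimension. The following lemma shows that it has no quantum counterpart.

\begin{lemma}\label{lm:Weyl}
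Let $W$ be the Weyl algebra over a field $\mathbb F$ of characteristic zero, with generators $Q,\partial$ and the relation $[\partial,Q]=1$. Every Lie subalgebra $\s\subset W$ of finite codimension contains $Q$.
\end{lemma}

\begin{proof}
Put $\s_{-1}=W$, $\s_0=\s$, and $\s_{n+1}=\{s\in\s_n:[s,W]\subset\s_n\}$ for $n\ge0$. The Jacobi identity and induction on $i+j$ give $[\s_i,\s_j]\subset\s_{i+j}$. The intersection $\s_\infty=\bigcap_n\s_n$ is a Lie ideal of $W$. The subalgebra $\s_1$ is the kernel of the action of $\s$ on $W/\s$, so it has finite codimension.

Let $\theta=Q\partial$, and let $\mathcal H\subset\mathbb F[t]$ consist of the polynomials $h$ with $h(\theta)\in\s_1$. It has finite codimension. We claim that for some $m\ge1$, the polynomials $h(t+m)-h(t)$ with $h\in\mathcal H$ generate the unit ideal.

Otherwise, for each $m$ they have a common root $t_m\in\overline{\mathbb F}$. The forms $h\mapsto h(t_m+m)-h(t_m)$ vanish on $\mathcal H$, so they span a finite-dimensional space over $\overline{\mathbb F}$. Evaluations at distinct points are linearly independent. Hence all the points $t_m$ and $t_m+m$ lie in one finite set, which is impossible in characteristic zero.

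Fix $m$ as in the claim, and put $W_m=Q^m\mathbb F[\theta]$. The formula
\[
[h(\theta),Q^mf(\theta)]=Q^m\bigl(h(\theta+m)-h(\theta)\bigr)f(\theta)
\]
shows that $W_m\subset[\s_1,W_m]$. By induction, $W_m\subset\s_n$ for all $n$. Thus $Q^m\in\s_\infty$, and so $m!\,Q=(\ad\partial)^{m-1}Q^m\in\s_\infty\subset\s$.
\end{proof}

\section*{Main results}

\begin{proof}[Proof of Theorem~\ref{th:embed}]
In case (ii), apply Proposition~\ref{pr:HJ} with $K=A_+$. The inclusion $A\to A_+$ has a linear left inverse, so Proposition~\ref{pr:prelie} gives the embedding.

In case (i), the ring $A_+$ is reduced. Its localisations $K_{\mathfrak p}$ at the minimal primes are therefore fields, and the map $A_+\to C=\prod_{\mathfrak p}K_{\mathfrak p}$ is injective. Each $K_{\mathfrak p}$ is formally smooth, since $\kk$ is perfect. The cocycles given by Proposition~\ref{pr:HJ} for the various $K_{\mathfrak p}$ together form a cocycle with values in $C$. Its initial value is an injective map of vector spaces, so it has a left inverse. Again Proposition~\ref{pr:prelie} applies.

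The last assertion holds because every pre-Lie commutative algebra is a semi-classical limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
Let $T$ be the free $\kk$-module on the rooted trees decorated by $X$. It is a pre-Lie algebra for the product $s\tr t$ that sums the graftings of $s$ onto the vertices of $t$ \cite{CL}. Suppose that the root of a tree $t$ has $m\ge1$ branches. Let $s$ be one of them, and let $t'$ be the rest of the tree. Then $s\tr t'-t$ is a sum of trees of the same size as $t$ whose roots have $m-1$ branches. By induction on the size and on $m$, the set $X$ generates $T$. So $\PL(X)$ surjects onto $T$.

Fix a multidegree, and let $N$ be the number of trees of that multidegree. Lift the $N$ monomials of Proposition~\ref{pr:span} to $\PL(X)$, replacing $\circ$ by $\tr$ with any placement of parentheses. The algebra $\FM(X)$ is graded by the number of brackets. By Lemma~\ref{lm:limit} and Proposition~\ref{pr:span}, the lifts with exactly $j$ brackets therefore span $F^j/F^{j+1}$. The filtration is finite in our multidegree, so the lifts with at least $j$ brackets span $F^j$.

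In particular, the images of all $N$ lifts span the corresponding component of $T$, which is free of rank $N$. Over a commutative ring, $N$ generators of $\kk^N$ form a basis. So the lifts are linearly independent, and those with exactly $j$ brackets form a basis of $F^j/F^{j+1}$.

The surjection of Lemma~\ref{lm:limit} thus takes the spanning set $Y\sqcup D$ to a basis. Hence it is an isomorphism, and $Y\sqcup D$ is a basis of $\FM(X)$. By the definition of $D$, this means that $\FM(X)_+=\kk[Y]$. This proves~(a).

By (a), the algebra $\FM(X)$ satisfies hypothesis (ii) of Theorem~\ref{th:embed}. The resulting split injection into a pre-Lie commutative algebra factors through $\CPL(X)$, which proves (b). The statements about operads follow by taking multilinear components, as there are $n^{n-1}$ rooted trees on $n$ labelled vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\,\textup{(a)}]
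Apply Proposition~\ref{pr:homog} to the pair $(\PP,I)$ of Lemma~\ref{lm:nonzero}, with a complement $\mathfrak m$ that contains $x_1,\dots,x_6$. Put $b_i=\vec x_i$. Then $b_i\circ b_{i+1}=0$, because $r_i\in I$.

The element $w$ is a combination of terms of the forms
\[
[[x_a,x_b],x_c]\,x_dx_ex_f\qquad\text{and}\qquad[x_a,x_b][x_c,x_d]\,x_ex_f .
\]
Terms of the first form vanish in $\PP$. They also vanish on the $b_i$, because $I$ contains all cubic monomials in the $x_i$. For terms of the second form, we use $[b_a,b_b](0)=\omega_{ab}\bmod I$. It follows that the value of the vector field $w(b)$ at the origin is the class of $w$ in $\PP/I$. This class is nonzero by Lemma~\ref{lm:nonzero}. By Lemma~\ref{lm:hexagon}, the algebra of vector fields embeds into no semi-classical limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}\,\textup{(b)}]
Let $A=\kk[q,p]$, with the Poisson bracket given by $\{q,p\}=1$. Write $f=f_-+f_+$, where $f_-$ has degree at most $2$ and $f_+$ lies in the span $\mathfrak a$ of the monomials of degree at least $3$. Both summands of $A$ are closed under the Poisson bracket. Therefore
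\[
[f,g]=\{f_+,g_+\}-\{f_-,g_-\}=\{f_+,g\}-\{f,g_-\}
\]
is a Lie bracket. The expression $\HM$ is linear in the bracket, and it vanishes for any bilinear operation that is a derivation in one of its two arguments. By the second formula, $A$ is an $F$-manifold algebra.

Suppose that $A$ is the semi-classical limit of $R$. After $\hbar$-adic completion, we may assume that $R=A[[\hbar]]$ as a module over $\Lambda=\kk[[\hbar]]$. Below, $R$ is regarded as a Lie algebra under $[-,-]_\hbar$.

We first find a large subalgebra of $R$ that commutes with lifts of $q$ and $p$. The quadratic forms are a subalgebra $\mathfrak{sl}_2$ of $(A,[-,-])$, and
\[
A=(\kk\oplus\mathfrak a)\oplus\langle q,p\rangle\oplus\mathfrak{sl}_2
\]
is the decomposition into the trivial, standard and adjoint isotypic components. By Whitehead's lemma, $H^2(\mathfrak{sl}_2,A)=0$. So the inclusion of $\mathfrak{sl}_2$ lifts, order by order, to a Lie homomorphism $\mathfrak{sl}_2\to R$. Each $R/\hbar^nR$ is a locally finite $\mathfrak{sl}_2$-module, hence semisimple. Passing to the limit, we get an isotypic decomposition into $\Lambda$-submodules
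\[
R=\mathfrak c\oplus\mathfrak w\oplus\mathfrak l
\]
that reduces to the one above. Here $\mathfrak c$ is the centraliser of $\mathfrak{sl}_2$, the module $\mathfrak l$ is free of rank $3$, and $\mathfrak w$ is the standard module over $\Lambda$. Choose a basis $\tilde q,\tilde p$ of $\mathfrak w$ lifting $q,p$.

Every $t\in\mathfrak c$ acts on $\mathfrak w$ by an $\mathfrak{sl}_2$-endomorphism, that is, by a scalar $\chi(t)\in\Lambda$. The element $e=[\tilde q,\tilde p]_\hbar$ lies in $\mathfrak c$ and reduces to $-1$. The Jacobi identity gives $[t,e]_\hbar=2\chi(t)e$, and taking $t=e$ gives $\chi(e)=0$. Let $\s=\ker\chi$. It is a Lie subalgebra that contains $e$ and commutes with $\tilde q$, $\tilde p$ and $e$. The $\Lambda$-module $R/\s$ is free of finite rank, and the image of $\s$ in $A$ lies in $\kk\oplus\mathfrak a$.

Next we map $\s$ to a Weyl algebra. Consider the operators
\[
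Q=L_{\tilde q},\qquad Q'=-L_e^{-1}L_{\tilde p}
\]
on $R=A[[\hbar]]$; the inverse exists because $L_e\equiv-1$ modulo $\hbar$. They reduce to multiplication by $q$ and $p$. By \eqref{eq:L}, they satisfy $[Q',Q]=\hbar$ and commute with $L_t$ for all $t\in\s$. Let $\widehat W$ be the $\hbar$-adic completion of the $\Lambda$-algebra with generators $Q,Q'$ and this one relation.

The map $\widehat W\to R$, $a\mapsto a(1)$, where $1$ is the constant polynomial, is bijective because it is so modulo $\hbar$. Define $\psi\colon R\to\widehat W$ by $\psi(x)(1)=L_x(1)$. Modulo $\hbar$, this map is the identity of $\kk[q,p]$, so it is an isomorphism of $\Lambda$-modules. For $t,t'\in\s$, we have
\[
L_tL_{t'}(1)=\psi(t')L_t(1)=\psi(t')\psi(t)(1),\qquad\text{whence}\qquad[\psi(t'),\psi(t)]=\hbar\,\psi([t,t']_\hbar).
\]
So $\psi(\s)$ is closed under commutators, and $\widehat W/\psi(\s)$ is free of finite rank.

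The algebra $\widehat W[\hbar^{-1}]$ contains the Weyl algebra $W$ over $\kk((\hbar))$ generated by $Q$ and $\partial=Q'/\hbar$. The intersection $W\cap\psi(\s)[\hbar^{-1}]$ is a Lie subalgebra of finite codimension in $W$, so it contains $Q$ by Lemma~\ref{lm:Weyl}. As $\widehat W/\psi(\s)$ has no torsion, $Q\in\psi(\s)$. Reducing modulo $\hbar$, we obtain $q\in\kk\oplus\mathfrak a$, a contradiction.
\end{proof}

\section*{Concluding remarks}

\subsection*{Actions of symmetric groups}
In characteristic zero, \cite{Dot} also identifies the $S_n$-module $\FM(n)$ with the permutation module on rooted trees. Over a general ring, Theorem~\ref{th:free} shows that $\FM(n)$ is the associated graded object of an invariant filtration of that module. The isomorphism itself can fail: in characteristic $2$, the group $S_2$ acts trivially on $\FM(2)$ and nontrivially on $\PL(2)$.

\subsection*{What remains open}
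Theorem~\ref{th:embed} gives sufficient conditions only. Pre-Lie commutative algebras may have nilpotents, and we do not characterise the non-reduced $F$-manifold algebras that embed into semi-classical limits. Lemma~\ref{lm:hexagon} is one necessary condition.

The algebra in Theorem~\ref{th:sharp}\,(b) is reduced, so it embeds into a limit although it is not one. We do not know whether this can happen for a polynomial ring in one variable.

\end{document}
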